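\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fk}{\mathfrak}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\title{Compacting automorphisms from one asymptotic cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Boudec proved that a compactly generated locally compact group is focal hyperbolic as soon as one of its asymptotic cones is a real tree on which the natural action is focal. We remove the tree assumption and obtain an equivalence. In some asymptotic cone of $G$, the natural isometries displacing the base point by at most one keep some point inside a compact set if and only if $G$ has a closed normal subgroup which is compacted by an element of $G$ and whose quotient has polynomial growth. The same then happens in every asymptotic cone. As an application, we extend Le Boudec's theorem from real trees to Euclidean buildings of any rank.
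\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Focal lacunary hyperbolic groups}

Let $G$ be a compactly generated locally compact group with a word metric $d$. Fix positive numbers $s_n\to\infty$ and a non-principal ultrafilter $\omega$. The sequences $(g_n)$ in $G$ with $d(1,g_n)=O(s_n)$ form a group $\cP=\mathrm{Precone}(G,\mathbf{s})$. The asymptotic cone $\cC=\mathrm{Cone}^\omega(G,\mathbf{s})$ is the metric space associated with the pseudo-metric $d_\omega((g_n),(h_n))=\lim^\omega d(g_n,h_n)/s_n$ on $\cP$. It is complete, it has a base point $o$, and $\cP$ acts on it transitively by isometries.

An automorphism $\alpha$ of a locally compact group $N$ is \emph{compacting} if some compact subset of $N$ contains all but finitely many terms of every sequence $(\alpha^k(x))_{k\geq0}$. An element of $G$ \emph{compacts} a closed normal subgroup if it acts on it by conjugation as a compacting automorphism. Caprace, Cornulier, Monod and Tessera \cite{CCMT} described focal hyperbolic groups by means of such automorphisms. Le Boudec then showed that this structure can be read in a single asymptotic cone.

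\begin{thm}[{\cite[Theorem 1.1]{LB}}]\label{thm-LB}
If one asymptotic cone $\cC$ of $G$ is a real tree and $\cP$ fixes exactly one end of $\cC$, then $G=H\rtimes\mathbb{Z}$ or $H\rtimes\mathbb{R}$, and the element $1$ compacts $H$.
\end{thm}

There is another rigidity theorem about a single cone, at the opposite extreme from hyperbolicity. Sapir \cite{Sap} deduced from the work of Hrushovski \cite{Hru} that a finitely generated group with one locally compact asymptotic cone is virtually nilpotent. Finitary versions are due to Breuillard, Green and Tao \cite{BGT} and, for vertex-transitive graphs, to Tessera and Tointon \cite{TT}.

\subsection{Removing the tree assumption}

The hypotheses of these two theorems have a common consequence. Put
\[ \cP_1=\{g\in\cP : d_\omega(go,o)\leq1\}. \]
If $\cC$ is locally compact, then $\cP_1o$ is compact. If $\cC$ is a real tree and $c$ is the ray from $o$ to a fixed end, then $\cP_1c(1)$ lies in the segment $c([0,2])$. In both cases some point is kept inside a compact set by $\cP_1$. Our main result determines exactly when this happens, with no assumption on the geometry of $\cC$.

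\begin{thm}\label{thm-main}
For a compactly generated locally compact group $G$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item there is an asymptotic cone $\cC$ of $G$ such that, for every $\eps>0$, there is $x\in\cC$ for which $\cP_1x$ is covered by finitely many balls of radius $\eps$;
\item \textnormal{one} asymptotic cone contains a point $x$ such that $\cP_1x$ is relatively compact;
\item \textnormal{every} asymptotic cone contains a point $x$ such that $\cP_1x$ is relatively compact;
\item $G$ has a closed normal subgroup $N$, compacted by some element of $G$, such that $G/N$ has polynomial growth;
\item $G=NL$, where $N$ is a closed normal subgroup, $L$ is a closed compactly generated subgroup of polynomial growth, $N\cap L$ is compact, and some element of $L$ compacts $N$.
\end{enumerate}
\end{thm}

Theorem \ref{thm-LB} corresponds to the case where $L$ has two ends (Remark \ref{rmq-LB}). Other groups satisfying (v) include products of focal hyperbolic groups and minimal parabolic subgroups of semisimple groups over local fields. They also include the groups $\mathbb{Q}_p\rtimes\Gamma$, where $\Gamma$ is any finitely generated nilpotent group acting through an epimorphism onto $p^{\mathbb{Z}}$. Semidirect products as in (v) with $L$ abelian are the \emph{tame} groups of Cornulier and Tessera \cite{CT}, who derived properties of the asymptotic cones from this structure. The implication (i)$\Rightarrow$(iv) goes in the other direction.

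In general one asymptotic cone says little about the relations of $G$ at other scales. Here it controls all of them.

\begin{cor}\label{cor-cp}
A group satisfying (i) is amenable and compactly presented. It is unimodular only if it has polynomial growth.
\end{cor}

In \cite{LB}, the subgroup $H$ is found as the kernel of the modular function. That kernel is too large as soon as $G/N=\mathbb{Z}^2$, and we build $N$ from contraction groups instead. We keep from \cite[Section 4]{LB} the idea, attributed there to \cite{DS}, of covering a conjugate of a large ball by a few smaller balls and comparing volumes. We use \cite{TT} for unimodular quotients, so we do not obtain a new proof of the Hrushovski--Sapir theorem.

\subsection{Non-positively curved cones}

Caprace and Monod \cite{CM1,CM2} found compacting automorphisms and Levi decompositions in amenable groups acting geometrically on proper CAT(0) spaces. Theorem \ref{thm-main} gives conclusions of this kind when curvature is controlled in one cone only, and amenability is not assumed.

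Call a metric on $\cC$ \emph{admissible} if it is $\cP$-invariant and bi-Lipschitz equivalent to $d_\omega$. Any geometric action of $G$ on a proper geodesic space provides such a metric.

\begin{thm}\label{thm-building}
Assume that one asymptotic cone of $G$, with some admissible metric, is a Euclidean building, and that $\cP$ fixes a regular point at infinity. Then $G$ satisfies the conditions of Theorem \ref{thm-main}.
\end{thm}

Buildings are understood as in \cite{KL}. They may be non-discrete, reducible and of any rank. A statement for more general CAT(0) cones is Proposition \ref{prop-cat}.

\subsection{Structure of the paper}

Section \ref{sec-prelim} lists the results we quote and translates (i) into a statement about balls in $G$. The implication (i)$\Rightarrow$(iv) then takes three steps. In Section \ref{sec-td} we show that $G/G^\circ$ has a locally elliptic open normal subgroup with virtually nilpotent quotient. In Section \ref{sec-asc} we show that a single element compacts this subgroup. In Section \ref{sec-lie} we deal with the identity component. Section \ref{sec-conv} proves (iv)$\Rightarrow$(v)$\Rightarrow$(iii), which completes the proof since (iii)$\Rightarrow$(ii)$\Rightarrow$(i) is clear. Section \ref{sec-cat} contains the applications to buildings and trees.

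\section{Preliminaries}\label{sec-prelim}

\subsection{Notation and quoted results}

Throughout, $G$ is compactly generated and locally compact, $\mu$ is a left Haar measure, and $S$ is a compact symmetric generating neighbourhood of $1$. We write $|g|$ for the word length, $B(r)=\{g:|g|\leq r\}$ and $B_H(r)=H\cap B(r)$. A \emph{ball of radius $r$} is a left translate of $B(r)$. Quotients of $G$ are equipped with the image of $S$. Whenever an element $t$ is given, $\alpha$ denotes the automorphism $g\mapsto tgt^{-1}$.

A group $H$ is \emph{almost connected} if $H/H^\circ$ is compact, and \emph{locally elliptic} if each compact subset lies in a compact subgroup. The contraction group of $g$ is $\con(g)=\{u:g^kug^{-k}\to1\text{ as }k\to+\infty\}$.

\begin{thm}[{\cite[Theorem 2.3]{TT}}]\label{thm-TT}
For every $K$ there is $m_0$ with the following property. Consider a connected locally finite vertex-transitive graph whose balls of radius $m$ have $\beta(m)$ vertices, and suppose that $\beta(3m)\leq K\beta(m)$ for some $m\geq m_0$. Then every transitive group of automorphisms preserves a partition of the vertices into finite blocks, and acts on the set of blocks through a finitely generated virtually nilpotent group.
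\end{thm}

The next result is due to Baumgartner and Willis \cite{BW}, and to Jaworski \cite{Jaw} in the non-metrizable case. See \cite[Proposition 1.5 and Theorem 2.1(iii)]{CRW}.

\begin{thm}\label{thm-BW}
Let $G$ be totally disconnected, and let $D$ be the closure of the subgroup generated by all $\con(g)$, $g\in G$. Then every element of $G/D$ normalizes a compact open subgroup. In particular $G/D$ is unimodular.
\end{thm}

\begin{thm}[Guivarc'h \cite{Gui}, Losert \cite{Los}; see also \cite{Bre}]\label{thm-poly}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $G$ is a Lie group, $G/G^\circ$ is virtually nilpotent, and all eigenvalues of all $\Ad(g)$, $g\in G$, have modulus one, then $G$ has polynomial growth.
\item Suppose that $G$ has polynomial growth. Then $\mu(B(r))\asymp r^d$ for some $d$, and $G/G^\circ$ has a compact open normal subgroup with virtually nilpotent quotient. Moreover there are closed normal subgroups $1=G_0\leq\dots\leq G_m=G$ such that each element of $G_{j+1}/G_j$ has a relatively compact conjugacy class in $G/G_j$.
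\end{enumerate}
\end{thm}

We also use two classical estimates in a finitely generated nilpotent group $Q$ \cite{Gui}. If $Q$ has class $c$, an element of $\gamma_c(Q)$ of length $r$ in $Q$ has length $O(r^c)$ in $\gamma_c(Q)$. If $Q$ is torsion-free, it has a Mal'cev basis $a_1,\dots,a_d$, with weights $w_i$, such that the subgroups $Q_i=\langle a_i,\dots,a_d\rangle$ form a central series with infinite cyclic factors and $|a_1^{m_1}\cdots a_d^{m_d}|\asymp\sum|m_i|^{1/w_i}$. In particular there is $C\geq1$ such that
\begin{equation}\label{eq-malcev}
|a_i^j|\leq C|q|\qquad\text{whenever }q\in a_i^mQ_{i+1}\text{ and }0\leq j\leq m.
\end{equation}

\subsection{Splitting off the identity component}

By the solution of Hilbert's fifth problem, an almost connected group $O$ has a largest compact normal subgroup $\mathrm{W}(O)$, and $O/\mathrm{W}(O)$ is a Lie group. The following consequence is standard.

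\begin{lem}\label{lem-ell}
Let $M$ be a locally compact group such that $\mathrm{W}(M^\circ)=1$ and $M/M^\circ$ is locally elliptic. Then $M$ has a closed characteristic subgroup $M_e$ with the following properties. Its intersection with every almost connected open subgroup is compact, $M/M_e$ is a Lie group, and $M^\circ\to(M/M_e)^\circ$ is an isomorphism.
\end{lem}

\begin{proof}
The group $M$ is the directed union of its almost connected open subgroups $O$. Each $\mathrm{W}(O)$ meets $M^\circ$ trivially. Hence it centralizes $M^\circ$, and $M^\circ$ maps isomorphically onto the identity component of $\bar O=O/\mathrm{W}(O)$.

Let $Z$ be the centralizer of $\bar O^\circ$ in $\bar O$. The centre of $\bar O^\circ$ is central of finite index in $Z$, and has no non-trivial compact subgroup. By Schur's theorem $[Z,Z]$ is finite, so the torsion elements of $Z$ form a subgroup. This subgroup is finite and normal in $\bar O$, hence trivial. Thus $Z$ has no non-trivial compact subgroup.

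It follows that $\mathrm{W}(O)$ contains every compact subgroup of $O$ centralizing $M^\circ$. So $\mathrm{W}(O')\cap O=\mathrm{W}(O)$ whenever $O\leq O'$, and $M_e=\bigcup_O\mathrm{W}(O)$ has the required properties.
\end{proof}

\subsection{Focusing elements}

We say that $t\in G$ is \emph{$(R,\eps,K)$-focusing} if $tB(R)t^{-1}$ is covered by $K$ balls of radius $\eps R$. Consider the following condition, which passes to quotients of $G$.
\begin{enumerate}
\item[(F)] There is a sequence $R_n\to\infty$ such that for every $\eps>0$ there is $K$ for which $G$ contains an $(R_n,\eps,K)$-focusing element for all large $n$.
\end{enumerate}

\begin{lem}\label{lem-F}
Condition (i) of Theorem \ref{thm-main} implies \textnormal{(F)}.
\end{lem}

\begin{proof}
Given $\eps$, choose $x=(x_n)^\omega$ such that $\cP_1x$ is covered by $K$ balls of radius $\eps/2$, with centres $(y_{j,n})^\omega$. Then $\omega$-almost surely
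\[ B(s_n)x_n\subset\bigcup_{j=1}^K y_{j,n}B(\eps s_n). \]
Indeed, elements $g_n\in B(s_n)$ violating these inclusions would define $g\in\cP_1$ with $gx$ at distance at least $\eps$ from every centre. So $x_n^{-1}$ is $\omega$-almost surely $(s_n,\eps,K)$-focusing. Take $R_k=s_{n_k}$, where $n_k\geq k$ is an index that works simultaneously for $\eps=1,1/2,\dots,1/k$.
\end{proof}

We will deduce (iv) from (F) alone, so (F) may be added to the list in Theorem \ref{thm-main}. Note that it puts no bound on the length of the focusing elements.

\begin{lem}\label{lem-unim}
Let $G$ be unimodular and satisfy \textnormal{(F)}. Then $G$ is amenable. If $G$ is also totally disconnected, it has a compact open normal subgroup with virtually nilpotent quotient.
\end{lem}

\begin{proof}
Conjugation preserves $\mu$, so $\mu(B(R_n))\leq K\mu(B(R_n/10))$ for some $K$ and all large $n$. Hence $\inf_r\mu(B(r+1))/\mu(B(r))=1$, and F{\o}lner's condition holds.

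If $G$ is totally disconnected, take a compact open subgroup $V\subset S$ and the Cayley--Abels graph on $G/V$ associated with $VSV$. Its growth satisfies $\mu(B(m))\leq\beta(m)\mu(V)\leq\mu(B(3m))$. So $\beta(3m)\leq K\beta(m)$ for $m=\lceil R_n/10\rceil$ and $n$ large, and Theorem \ref{thm-TT} applies. The kernel of the action on the blocks is closed and has finite orbits on $G/V$, so it is compact. It has countable index, so it is open.
\end{proof}

\section{Totally disconnected groups}\label{sec-td}

In this section $G$ is totally disconnected and satisfies (F). We fix a compact open subgroup $V\subset S$ and put $X=G/V$. The first lemma is a counting version of the Mautner phenomenon. Its point is that one vertex works for finitely many elements $g_i$ at once.

\begin{lem}\label{lem-mautner}
Let $g_1,\dots,g_m\in G$, and let $W_1,\dots,W_m$ be compact subgroups such that $W_i'=g_iW_ig_i^{-1}$ is a finite index subgroup of $W_i$. Then there is $y\in X$ such that $W_iy=W_i'y$ for every $i$.
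\end{lem}

\begin{proof}
Put $v(r)=\min_{x\in X}\#(B(r)x)$. If $t$ is $(R,\eps,K)$-focusing, then $B(R)t^{-1}x$ is covered by $K$ translates of $B(\eps R)x$ for every $x$. Hence $v(R)\leq Kv(\eps R)$. Since $v(r)\leq\mu(B(r+1))/\mu(V)$ grows at most exponentially, (F) gives
\[ \log v(R_n)=o(R_n)\qquad\text{and}\qquad v(R_n)\leq Kv(R_n/2) \]
for some fixed $K$ and all large $n$.

Fix $r\geq1$ such that $B(r)$ contains all the $g_i$ and $W_i$. Let $R=R_n$ be large, choose $x$ realizing $v(R)$, and put $Y_j=B(j)x$. Then $\#Y_R\leq K\#Y_{R/2}$. Cutting $[R/2,R]$ into intervals of length $r$, we find $j\leq R-r$ with
\[ \#Y_{j+r}\leq K^{1/\lfloor R/2r\rfloor}\,\#Y_j=(1+O(1/R))\,\#Y_j. \]

Let $Y=Y_j$ and $f_i(y)=\log\#(W_iy)\geq0$. On $Y$ we have $f_i\leq\log v(R)$, because $W_iY\subset Y_R$. Also $f_i(g_i^{-1}y)=\log\#(W_i'y)$. Therefore
\[ \sum_{y\in Y}\log\frac{\#(W_iy)}{\#(W_i'y)}=\sum_Yf_i-\sum_{g_i^{-1}Y}f_i\leq\#(g_iY\setminus Y)\,\log v(R)=o(\#Y). \]
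The ratio $\#(W_iy)/\#(W_i'y)$ is at least $1$. It equals $q_i=[W_i:W_i']$ divided by an integer, namely the index between the stabilizers of $y$ in these two groups. So it is either $1$ or at least $q_i/(q_i-1)$. Thus for each $i$ the proportion of $y\in Y$ with $W_iy\neq W_i'y$ tends to $0$ as $n\to\infty$.
\end{proof}

\begin{prop}\label{prop-td}
The group $G$ has a locally elliptic open normal subgroup $M$ such that $G/M$ is virtually nilpotent.
\end{prop}

\begin{proof}
Let $D$ be as in Theorem \ref{thm-BW}. Lemma \ref{lem-unim}, applied to $G/D$, gives an open normal subgroup $M\geq D$ with $M/D$ compact and $G/M$ virtually nilpotent. We show that $M$ is locally elliptic.

Call a finite tuple of elements of $G$ \emph{good} if it is a limit of tuples generating relatively compact subgroups. We claim that all tuples in $D$ are good. First take $u_i\in\con(h_i)$, $1\leq i\leq m$, and a compact open subgroup $O$. Put $O_i=\bigcap_{k\geq0}h_i^{-k}Oh_i^k$. Then $h_iO_ih_i^{-1}=O_i\cap h_iOh_i^{-1}$ has finite index in $O_i$, and $u_i\in W_i:=h_i^{-k}O_ih_i^k$ for $k$ large. Lemma \ref{lem-mautner}, with $g_i=h_i^k$, gives $y\in X$ such that $u_iy\in Oy$ for all $i$. So the compact stabilizer of $y$ meets every coset $Ou_i$. As $O$ is arbitrary, $(u_1,\dots,u_m)$ is good. A tuple of words in the entries of a good tuple is good, and so is a limit of good tuples. This proves the claim.

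Let $J$ be a compactly generated open subgroup of $M$, and $O$ a compact open subgroup of $J$. Since $M/D$ is compact, $J'=(J\cap D)O$ has finite index in $J$, and is therefore compactly generated. Take a Cayley--Abels graph of $J'$ with vertex set $J'/O$, and let $d_1O,\dots,d_mO$ be the neighbours of $O$, with $d_i\in D$. By the claim there are $d_i'\in d_iO$ generating a relatively compact subgroup of $J'$. The orbit of $O$ under this subgroup contains the neighbours of each of its points, so it is the whole graph. Hence $J'/O$ is finite and $J$ is compact.
\end{proof}

\section{Ascending unions}\label{sec-asc}

We now pass from a single ball to an entire normal subgroup. The following lemma deals with one cyclic quotient. Its inductive scheme is modelled on the finite generation arguments of Bieri, Neumann and Strebel \cite{BNS}.

\begin{lem}\label{lem-cyclic}
Let $\alpha$ be an automorphism of a group, $z$ an element, $E$ a non-empty subset, and $U$ a subgroup with $\alpha^{-1}(U)\subset U$. Put $E_j=z^jEz^{-j}$ and $J_j=\langle E_j\rangle$. Assume that for some integer $K\geq1$:
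\begin{enumerate}[label=(\alph*)]
\item $\alpha(z)\in J_0z$;
\item the set $E^*=\bigcup_{|j|\leq K}E_j$ lies in $U$, and $\alpha(E^*)$ meets at most $K$ left cosets of $J_0$.
\end{enumerate}
Then the subgroup generated by all $\alpha^{-k}(E\cup\{z\})$, $k\geq0$, is contained in the set $U\langle z\rangle$.
\end{lem}

\begin{proof}
The number of left cosets of $J_0$ met by $\alpha(E_0\cup\dots\cup E_j)$ cannot increase at each of the steps $j=1,\dots,K$. So for some $1\leq j\leq K$,
\begin{equation}\label{eq-pigeon}
E_j\subset(E_0\cup\dots\cup E_{j-1})\,\alpha^{-1}(J_0).
\end{equation}
We prove by induction that $E_m\subset U$ for all $m\geq0$. Let $m>K$ and $l=m-j$, so that $1\leq l<m$. Conjugating \eqref{eq-pigeon} by $z^l$ gives
\[ E_m\subset(E_l\cup\dots\cup E_{m-1})\,\alpha^{-1}\big(\alpha(z)^lJ_0\,\alpha(z)^{-l}\big). \]
By (a) and the induction hypothesis, $\alpha(z)^l\in J_0J_1\cdots J_{l-1}z^l\subset Uz^l$. Hence $\alpha(z)^lJ_0\,\alpha(z)^{-l}\subset UJ_lU=U$, and $E_m\subset U$. Negative indices are treated in the same way, starting from $E_0,E_{-1},\dots,E_{-K}$ and using $\alpha(z)^{-l}\in J_{-1}\cdots J_{-l}z^{-l}$.

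Thus $U$ contains $J=\langle E_m:m\in\mathbb{Z}\rangle$. We have $\langle E,z\rangle=J\langle z\rangle$, and $\alpha(z^m)\in Jz^m$ for all $m$. Applying $\alpha^{-k-1}$ to the last relation gives $U\alpha^{-k}(z^m)=U\alpha^{-k-1}(z^m)$ for $k\geq0$. Consequently
\[ U\langle z\rangle=U\alpha^{-k}(\langle z\rangle)=U\alpha^{-k}(\langle E,z\rangle)\qquad(k\geq0). \]
So the set $U\langle z\rangle$, which contains $1$, is stable under right multiplication by each of the groups $\alpha^{-k}(\langle E,z\rangle)$.
\end{proof}

In the next statement it is essential that $\eps$ does not depend on $K$.

\begin{prop}\label{prop-asc}
Let $M$ be an open normal subgroup of $G$, and $G^*\geq M$ a finite index subgroup such that $Q=G^*/M$ is torsion-free nilpotent. There is $\eps>0$ such that the following holds for every $K$ and all large enough $R$. If $t\in G^*$ is $(R,\eps,K)$-focusing, then $M$ has a compactly generated open subgroup $W$ with
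\[ \alpha(W)\subset W\qquad\text{and}\qquad M=\bigcup_{k\geq0}\alpha^{-k}(W). \]
\end{prop}

\begin{proof}
Take a Mal'cev basis $a_1,\dots,a_d$ of $Q$ and lifts $\tilde a_i\in G^*$. Let $C$ satisfy \eqref{eq-malcev} for the word length of $G/M$, and put $\eps=\frac16(5C)^{-d}$.

\emph{Step 1: a central series adapted to $t$.} We choose positive integers $p_d,\dots,p_1$, bounded in terms of $K$, such that $z_i=\tilde a_i^{p_i}$ and $G_i=\langle M,z_i,\dots,z_d\rangle$ satisfy
\[ G_i\triangleleft G^*,\qquad z_i\text{ is central in }G^*/G_{i+1},\qquad|\alpha(z_i)|\leq2\eps R. \]
Here $G_{d+1}=M$. Suppose that $G_{i+1}$ is constructed. In $G^*/G_{i+1}$, the image $\Phi$ of $Q_{i+1}$ is a finite normal subgroup, and $a_i$ is central modulo $\Phi$. Some power of $a_i$ centralizes $\Phi$, and the $\#\Phi$-th power of that element is central. So $a_i^e$ is central in $G^*/G_{i+1}$ for some $e\geq1$ depending only on $p_{i+1},\dots,p_d$. If $R$ is large, the elements $\tilde a_i^{ej}$, $0\leq j\leq K$, lie in $B(R)$. Two of them, with indices $j<j'$, are sent by $\alpha$ into one ball of radius $\eps R$. Take $p_i=e(j'-j)$.

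For given $K$ there are only finitely many possible outcomes, and $G_1$ has finite index in $G$. So there is $r_0=r_0(K)$ such that $|z_i|\leq r_0$ for all $i$ and $B_{G_1}(r_0)$ generates $G_1$. We assume that $2Kr_0\leq\eps R$.

\emph{Step 2: descending the series.} For $1\leq i\leq d+1$ put $\rho_i=3(5C)^{i-1}\eps R\leq R/2$ and
\[ U_i=\big\langle\alpha^{-k}(B_{G_i}(2\rho_i)):k\geq0\big\rangle\leq G_i. \]
We prove that $U_i=G_i$. This is clear for $i=1$. Assume it for some $i\leq d$, and put $z=z_i$, $E=B_{G_{i+1}}(\rho_{i+1})$ and $U=U_{i+1}$.

We check the hypotheses of Lemma \ref{lem-cyclic}. The element $\alpha(z)z^{-1}$ lies in $G_{i+1}$ and has length at most $3\eps R$, which gives (a). The set $E^*$ lies in $B_{G_{i+1}}(2\rho_{i+1})$, hence in $U\cap B(R)$. Two elements of $G_{i+1}$ in one ball of radius $\eps R$ lie in the same left coset of $\langle E\rangle$. This gives (b).

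Next we show that $B_{G_i}(2\rho_i)\subset\langle E,z\rangle$. Let $g\in B_{G_i}(2\rho_i)$. Up to inverting $g$, we have $g\in z^mG_{i+1}$ with $m\geq0$. By \eqref{eq-malcev} there are $g_j\in z^jM$, $0\leq j\leq m$, with $g_0=1$ and $|g_j|\leq2C\rho_i$. The elements $g_{j+1}^{-1}g_jz$ and $g_m^{-1}g$ lie in $G_{i+1}$ and have length at most $5C\rho_i=\rho_{i+1}$. So they lie in $E$, and $g\in\langle E,z\rangle$.

Lemma \ref{lem-cyclic} now gives $G_i=U_i\subset U_{i+1}\langle z\rangle$. Since $\langle z\rangle\cap G_{i+1}=1$, we get $U_{i+1}=G_{i+1}$.

\emph{Step 3: conclusion.} Let $A=B_M(R)$. The equality $U_{d+1}=M$ says that the open subgroups $W_k=\langle A,\alpha^{-1}(A),\dots,\alpha^{-k}(A)\rangle$ exhaust $M$. One of them contains the compact set $\alpha(A)$, and we take it as $W$.
\end{proof}

\section{The identity component}\label{sec-lie}

\subsection{Lie groups}

\begin{prop}\label{prop-lie}
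Let $G$ be a Lie group satisfying \textnormal{(F)}, with $\mathrm{W}(G^\circ)=1$. There is an open subgroup $G^*$ of finite index such that the following holds for every $K$ and all large enough $R$. If $t\in G^*$ is $(R,1/2,K)$-focusing, then $G$ has a closed connected normal subgroup $E\subset\con(t)$ such that $G/E$ has polynomial growth.
\end{prop}

\begin{proof}
By Lemma \ref{lem-unim}, the discrete group $G/G^\circ$ is virtually nilpotent. Let $\fk{g}$ be the Lie algebra of $G$, with radical $\fk{r}$ and nilradical $\fk{n}$. The image of $G$ in the unimodular group $\Aut(\fk{g}/\fk{r})$ is open and satisfies (F). It is amenable by Lemma \ref{lem-unim}, so $\fk{g}/\fk{r}$ is compact.

\emph{Step 1: weights.} Let $A$ be the Zariski closure of $\Ad(G)$ in $\mathrm{GL}(\fk{g})$, and $A^\circ$ its identity component as a Lie group. The group $G^\circ$ is the product of its radical and a compact subgroup. So the Zariski closure of $\Ad(G^\circ)$ is solvable-by-compact. The quotient of $A$ by this closure is virtually nilpotent. Hence the Lie algebra of $A$ has compact Levi factor.

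Choose a composition series of the $A^\circ$-module $\fk{g}$. On each factor, the image of $A^\circ$ is the product of a compact group and a central subgroup, and the latter acts by real or complex scalars by Schur's lemma. Let $G^*$ be an open normal subgroup of finite index such that $\Ad(G^*)\subset A^\circ$ and $G^*/G^\circ$ is nilpotent. We obtain homomorphisms $\chi_j:G^*\to\mathbb{R}$ such that all eigenvalues of $\Ad(g)$ on the $j$-th factor have modulus $e^{\chi_j(g)}$.

\emph{Step 2: stable and unstable subgroups are closed.} For $g\in G$, let $\fk{s}(g)$ and $\fk{u}(g)$ be the subalgebras of $\fk{g}$ corresponding to the eigenvalues of $\Ad(g)$ of modulus $<1$ and $>1$. The group $\Aut(\fk{g})$ acts on $\fk{g}/\fk{r}$ through a compact group. It acts on $\fk{r}/\fk{n}$ through a finite group, since it has finitely many components and derivations map $\fk{r}$ into $\fk{n}$. So $\fk{s}(g)$ and $\fk{u}(g)$ lie in $\fk{n}$. The nilradical of $G^\circ$ is closed, and it is simply connected because $\mathrm{W}(G^\circ)=1$. Hence $\exp\fk{s}(g)$ and $\exp\fk{u}(g)$ are closed subgroups of $G$.

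\emph{Step 3: every non-zero weight is negative on $t$.} Let $b\in B_{G^*}(R/4)$ and $w=tb$. The set $wB(R/2)w^{-1}$ lies in $tB(R)t^{-1}$, so it is covered by $K$ balls of radius $R/2$. By induction, $w^mB(R/2)w^{-m}$ is covered by $K^m$ such balls. Let $\nu$ be a Haar measure on $U=\exp\fk{u}(w)$. Each of these balls meets $U$ in a set of measure at most $\nu(B_U(R))<\infty$. Thus
\[ \big|\det\Ad(w)|_{\fk{u}(w)}\big|^m\,\nu(B_U(R/2))\leq K^m\nu(B_U(R))\qquad(m\geq1). \]
So all eigenvalues of $\Ad(w)$ have modulus at most $K$, that is, $\chi_j(t)+\chi_j(b)\leq\log K$ for all $j$. If $\chi_j\neq0$ and $R$ is large, we can choose $b$ with $\chi_j(b)>\log K$. Hence $\chi_j(t)<0$.

\emph{Step 4: normality.} By Step 3, $\Ad(t)$ has no eigenvalue of modulus $>1$, so $\fk{e}=\fk{s}(t)$ is an ideal. Its stabilizer $H$ in $G^*$ therefore contains $G^\circ$ and $t$. Suppose that $g\in G^*$ normalizes $H$. Then $h=gtg^{-1}$ preserves $\fk{e}$, and $\chi_j(h)=\chi_j(t)$ for all $j$. The filtration induced on $\fk{e}$ by the composition series has non-zero factors only at indices with $\chi_j(t)<0$. Hence $\fk{e}\subset\fk{s}(h)=\Ad(g)\fk{e}$, and $g\in H$. So $H/G^\circ$ is self-normalizing in the nilpotent group $G^*/G^\circ$, which forces $H=G^*$.

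Only the weights vanishing on $t$ occur in $\fk{g}/\fk{e}$, and these are zero by Step 3. So $G^*$ has only eigenvalues of modulus one on $\fk{g}/\fk{e}$, and $\fk{e}$ is the smallest $G^*$-invariant subspace with this property. As $G^*$ is normal, $\fk{e}$ is $G$-invariant. Put $E=\exp\fk{e}$. Every element of $G$ has a power in $G^*$, so Theorem \ref{thm-poly}(a) applies to $G/E$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of (i)$\Rightarrow$(iv) in Theorem \ref{thm-main}]
By Lemma \ref{lem-F}, $G$ satisfies (F). Condition (iv) lifts from a quotient by a compact normal subgroup, so we may assume that $\mathrm{W}(G^\circ)=1$. Proposition \ref{prop-td}, applied to $G/G^\circ$, gives an open normal subgroup $M$ such that $M/G^\circ$ is locally elliptic and $G/M$ is virtually nilpotent. Let $M_e$ be as in Lemma \ref{lem-ell}. It is normal in $G$, and $G/M_e$ is a Lie group whose identity component is identified with $G^\circ$.

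We apply Proposition \ref{prop-asc} to $M$ and Proposition \ref{prop-lie} to $G/M_e$, with the same element $t$. Let $\eps\leq1/2$ be given by the former, and let $G^*\leq G$ be the intersection of the two finite index subgroups involved. For some $K$ and all large $n$ there is an $(R_n,\eps/2,K)$-focusing element. Multiply it on the left by an element of a fixed finite set so as to obtain $t\in G^*$. This increases the radius of the covering balls by a bounded amount, so $t$ is $(R_n,\eps,K)$-focusing for $n$ large.

We obtain subgroups $W\leq M$ and $E\leq G^\circ$. Being compactly generated and open in $M$, the group $W$ is almost connected. So $W\cap M_e$ is compact, and the forward $\alpha$-orbit of each element of $M_e$ eventually stays in it. Since $E\subset\con(t)$, the element $t$ compacts the closed normal subgroup $N=M_eE$. Finally, $G/N$ has polynomial growth by Proposition \ref{prop-lie}.
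\end{proof}

\section{The Levi subgroup and the converse}\label{sec-conv}

In this section $N$ is a closed normal subgroup of $G$ compacted by $t\in G$, and $G/N$ has polynomial growth.

\subsection{Compacting automorphisms}\label{subsec-comp}

We first recall some facts from \cite[Section 6]{CCMT}. Let $V\ni1$ be a compact symmetric subset of $N$ in which every forward orbit eventually stays, and let $V_+=\bigcap_{k\geq0}\alpha^{-k}(V)$. The sets $\alpha^{-k}(V_+)$ cover $N$, so $V_+$ has non-empty interior by Baire's theorem. Every compact subset of $N$ is thus covered by finitely many translates of $V_+$. It follows that $\Omega=V_+^2$ is a compact symmetric neighbourhood of $1$ such that
\[ \alpha(\Omega)\subset\Omega,\qquad\alpha^k(D)\subset\Omega\ \text{ for every compact $D\subset N$ and all large $k$.} \]
We are free to replace $\Omega$ by any $\alpha^{-k}(\Omega)$. The set $N_\infty=\bigcap_k\alpha^k(\Omega)$ consists of the elements of $N$ with relatively compact $\langle\alpha\rangle$-orbit, so it is a compact subgroup. Each of its neighbourhoods contains $\alpha^k(D)$ for large $k$. Since $N_\infty$ lies in an almost connected open subgroup, $N/N^\circ$ is locally elliptic.

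If $\alpha$ preserves the Haar measure of $N$, then $N$ has finite measure and is compact. As $G/N$ is unimodular, the modular function satisfies $\Delta_G(t)\neq1$ unless $N$ is compact.

\begin{proof}[Proof of Corollary \ref{cor-cp}]
The assertion on unimodularity follows from the last observation. For the others we may assume that $\mathrm{W}(G^\circ)=1$, and we use the notation of the proof of (i)$\Rightarrow$(iv). The group $M_e$ is locally elliptic, $E$ is nilpotent and $G/M_eE$ has polynomial growth. So $G$ is amenable.

Almost connected groups are compactly presented, and compact presentability is stable under extensions \cite[Section 8.A]{CH}. This settles the case $M=W$. Otherwise $\alpha$ does not preserve the Haar measure of the unimodular group $M/G^\circ$, so $t$ has infinite order modulo $M$. Then $M\langle t\rangle$ is an ascending HNN-extension of $W$, and is compactly presented. It is subnormal in a finite index subgroup of $G$, with finitely generated nilpotent successive quotients. Hence $G$ is compactly presented.
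\end{proof}

\subsection{The Levi subgroup}

\begin{proof}[Proof of (iv)$\Rightarrow$(v) in Theorem \ref{thm-main}]
In a space on which $\alpha$ acts, call a point \emph{bounded} if its $\langle\alpha\rangle$-orbit is relatively compact. Theorem \ref{thm-poly}(b) gives closed normal subgroups $N=G_0\leq\dots\leq G_m=G$ such that all points of $G_{j+1}/G_j$ are bounded. Starting from $L_{-1}=1$ and $L_0=N_\infty$, we construct increasing closed $\alpha$-invariant subgroups $L_j$ such that
\[ NL_j=G_j,\qquad N\cap L_j=N_\infty,\qquad\text{all points of }L_j/L_{j-1}\text{ are bounded.} \]
Suppose that $L_j$ is constructed. Let $Z=G_{j+1}/L_j$ and $H=G_{j+1}/G_j$, with projection $p:Z\to H$, and let $\Sigma$ be the set of bounded points of $Z$. The fibres of $p$ are the $N$-orbits. Since the product map $N\times L_j\to G_j$ is open, we have more precisely:
\begin{enumerate}
\item[$(*)$] for every compact $Y\subset Z$ there is a compact $D\subset N$ such that $z'\in Dz$ whenever $z,z'\in Y$ and $p(z)=p(z')$.
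\end{enumerate}

\emph{The set $\Sigma$ is closed and meets every fibre.} The group $H$ is the union of the compact invariant sets $H_r=\{h:|\alpha^k(h)|\leq r\text{ for all }k\in\mathbb{Z}\}$, and $H_rH_{r'}\subset H_{r+r'}$. By Baire's theorem, every compact subset of $H$ lies in some $H_r$.

Fix $r$, and a compact $Y\subset Z$ with $p(Y)=H_r$. By $(*)$, $\alpha(Y)\subset DY$ for some compact $D\subset N$. Hence $\alpha^k(Y)\subset D_kY$, where $D_k=\alpha^{k-1}(D)\cdots\alpha(D)D$. Choose $k_0\geq1$ with $\alpha^{k_0}(\Omega^2)\subset\Omega$, and enlarge $\Omega$ as above so that it contains $D_1,\dots,D_{k_0}$. The identity $D_{k+k_0}=\alpha^{k_0}(D_k)D_{k_0}$ shows that $D_k\subset\Omega^2$ for all $k$.

Using $(*)$ again, every compact subset of $p^{-1}(H_r)$ is mapped into $Y'=\Omega^3Y$ by all large powers of $\alpha$. Therefore $\Sigma\cap p^{-1}(H_r)=\bigcap_{k\in\mathbb{Z}}\alpha^k(Y')$ is compact, and $\Sigma$ is closed. Given $h\in H_r$, choose $z_k\in\alpha^k(Y)$ above $h$. Any accumulation point of $(z_k)_{k\geq0}$ lies above $h$ and has its whole orbit in $Y'$.

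\emph{If $z,z'\in\Sigma$ lie in the same fibre, then $z'\in N_\infty z$.} Apply $(*)$ to the closures of the two orbits. It gives a compact $D\subset N$ with $\alpha^{-k}(z')\in D\alpha^{-k}(z)$, that is $z'\in\alpha^k(D)z$, for all $k$. Now let $k\to\infty$.

\emph{Construction of $L_{j+1}$.} Let $L_{j+1}$ be the preimage of $\Sigma$ in $G_{j+1}$. By the two previous points it is closed, $L_{j+1}G_j=G_{j+1}$, and $L_{j+1}\cap G_j=L_j$. We show by induction on $i\leq j+1$ that $L_i\Sigma\subset\Sigma$. Let $l\in L_i$ and $z\in\Sigma$. There is a compact set $A$ such that $\alpha^k(l)\in AL_{i-1}$ for all $k$. The group $L_{i-1}$ preserves $\Sigma$ and each fibre of $p$, so
\[ \alpha^k(lz)\in AL_{i-1}\alpha^k(z)\subset AN_\infty\alpha^k(z). \]
Thus $lz$ is bounded, as claimed.

In particular $L_{j+1}$ is a semigroup. Given $g\in L_{j+1}$, choose $g'\in L_{j+1}\cap g^{-1}G_j$. Then $gg'\in L_j$, so $g^{-1}\in g'L_j\subset L_{j+1}$. Hence $L_{j+1}$ is a subgroup with the required properties.

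Put $L=L_m$. It contains $t$, because $\alpha$ fixes $t$. Since $L/N_\infty\simeq G/N$, it is compactly generated and has polynomial growth.
\end{proof}

\subsection{Back to the asymptotic cone}

We need one element of length $O(R)$ that compresses all the conjugates of $\Omega$ by a ball of radius $R$ in $L$. When $L$ is abelian a power of $t$ does this, as in \cite[Section 6.A]{CT}. For the general case we use the following lemma, whose proof relies on the positive words of Mal'cev \cite{Mal}.

\begin{lem}\label{lem-semigroup}
Let $\Gamma$ be a nilpotent group with a finite generating set $A\ni1$, not necessarily symmetric. There is an integer $C$ such that $A^{CR}$ contains a ball of radius $R$ for every integer $R\geq1$.
\end{lem}

\begin{proof}
We use induction on the class $c$, the trivial group being obvious. Write $\gamma_j=\gamma_j(\Gamma)$. Say that an element of $\gamma_j/\gamma_{j+1}$ has \emph{cost} at most $n$ if it is represented by some $\delta=v^{-1}u\in\gamma_j$ with $u,v\in A^n$. Cost is invariant under inversion, and it is subadditive because $\gamma_j/\gamma_{j+1}$ is central. For $x\in A^m$ we have
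\[ (vxu)^{-1}(uxv)=[\delta,xv],\qquad(vu)^{-1}(uv)=[\delta,v]. \]
So the class of $[\delta,x]$ in $\gamma_{j+1}/\gamma_{j+2}$ has cost at most $4n+m$.

Let $z_1,\dots,z_l$ be the commutators $[a_1,\dots,a_c]$ with entries in $A$. They generate $\gamma_c$. Since $[a_1^{n_1},\dots,a_c^{n_c}]=[a_1,\dots,a_c]^{n_1\cdots n_c}$, we get $z_i^{2^j}=v_{ij}^{-1}u_{ij}$ with $u_{ij},v_{ij}\in A^{O(2^{j/c})}$.

By induction there is $w\in A^{O(R)}$ such that each element of $wB(R)$ has the form $az$, with $a\in A^{O(R)}$ and $z\in\gamma_c$. Such a $z$ has length $O(R)$. Hence $z=\prod z_i^{m_i}$ with $|m_i|<2^J$, where $J$ is independent of $z$ and $2^J=O(R^c)$.

Form the product of all $v_{ij}$, $0\leq j\leq J$, in a fixed order, and call it $v$. Replacing some of the factors $v_{ij}$ by $u_{ij}$, we see that $v\prod z_i^{n_i}\in A^{O(R)}$ whenever $0\leq n_i<2^{J+1}$. So $v'=v\prod z_i^{2^J}$ satisfies $v'z\in A^{O(R)}$ for every $z$ as above. Therefore $v'wB(R)\subset A^{O(R)}$.
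\end{proof}

\begin{proof}[Proof of (v)$\Rightarrow$(iii) in Theorem \ref{thm-main}]
Let $t\in L$ compact $N$, and let $T$ be a compact symmetric generating neighbourhood of $1$ in $L$. Lemma \ref{lem-ell}, applied to $N/\mathrm{W}(N^\circ)$, gives a closed characteristic subgroup $N_e$ of $N$ which has compact intersection with every almost connected open subgroup, and such that $N/N_e$ is a Lie group. Every finite set of components of $N/N_e$ is mapped by a power of $\alpha$ into the finite set of components meeting the image of $\Omega$. So $N/N_e$ has finitely many components.

After enlarging $\Omega$, we may assume that its image generates $N/N_e$ and that $S\subset T\Omega$. For every integer $R\geq1$ we then have
\[ B(R)\subset T^R(\Omega_R)^R,\qquad\text{where }\Omega_R=\bigcup_{l\in T^R}l\Omega l^{-1}. \]
Below, lengths of elements of $L$ are measured with respect to $T$.

By Theorem \ref{thm-poly}(b), there are open subgroups $L''\triangleleft L'\leq L$ such that $L''$ is almost connected, $\Gamma=L'/L''$ is nilpotent, and $L=L'F$ for a finite set $F\ni1$. Let
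\[ W=\langle l\Omega l^{-1}:l\in L''F\rangle. \]
This open subgroup of $N$ is normalized by $L''$. It is compactly generated, because $L''/L^\circ$ is compact and $L^\circ$ normalizes every open subgroup of $N$. So $W$ is almost connected, and for each $l\in L$ the element $t^ml$ conjugates $W$ into itself for all large $m$. Hence $\Gamma$ has a finite generating set $A\ni1$ whose elements conjugate $W$ into itself.

The image of $L'\cap T^RF^{-1}$ in $\Gamma$ lies in a ball of radius $O(R)$ about $1$. Lemma \ref{lem-semigroup} therefore gives $w'\in L'$ of length $O(R)$ such that $w'\Omega_Rw'^{-1}\subset W$. On the other hand, there is $q$ such that $l\Omega l^{-1}\subset\Omega^qN_e$ for all $l\in T$. Together these facts give
\[ w'(\Omega_R)^Rw'^{-1}\subset W\cap\Omega^{2^j}N_e\qquad\text{with }j=O(R). \]
Choose $k_0$ such that $\alpha^{k_0}(\Omega^2)\subset\Omega$ and $\alpha^{k_0}(W)\subset W$, and put $w_R=t^{k_0j}w'$. This element has length $O(R)$, and it conjugates $(\Omega_R)^R$ into the compact set $D=W\cap\Omega N_e=\Omega(W\cap N_e)$. Thus
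\[ w_RB(R)w_R^{-1}\subset T^{CR}D, \]
with $C$ and $D$ independent of $R$.

The volume estimate in Theorem \ref{thm-poly}(b), applied to $L$, shows that for every $\eps>0$ and large $R$ the set $T^{CR}D$ is covered by a number of balls of radius $\eps R$ depending only on $\eps$. Given any asymptotic cone, put $R_n=\lceil2s_n\rceil$ and $x=(w_{R_n}^{-1})^\omega$. Every $(g_n)\in\cP_1$ satisfies $g_n\in B(R_n)$ $\omega$-almost surely. So $\cP_1x$ is totally bounded, and it is relatively compact because $\cC$ is complete.
\end{proof}

\section{Application to non-positively curved cones}\label{sec-cat}

Let $\xi$ be a point at infinity of a CAT(0) space with metric $d'$. For two geodesic rays $c_1,c_2$ representing $\xi$, the function $u\mapsto d'(c_1(u),c_2(u))$ is convex and bounded, hence non-increasing. Its limit defines a pseudo-metric on the set $\mathcal{R}_\xi$ of these rays.

\begin{prop}\label{prop-cat}
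Assume that one asymptotic cone of $G$ has an admissible \textnormal{CAT(0)} metric $d'$, and that $\cP$ fixes a point at infinity $\xi$ such that bounded subsets of $\mathcal{R}_\xi$ are totally bounded. Then $G$ satisfies the conditions of Theorem \ref{thm-main}.
\end{prop}

\begin{proof}
Let $\lambda$ be a bi-Lipschitz constant between $d'$ and $d_\omega$, let $c$ be the ray from $o$ to $\xi$, and let $\eps>0$. The set $\cP_1c$ is bounded in $\mathcal{R}_\xi$. So there is a finite $F\subset\cP_1$ such that every $g\in\cP_1$ satisfies $d'(gc(j),Fc(j))<\eps$ for some integer $j$. We claim that for some $k$, the set $\cP_1c(k)$ lies within $d'$-distance $\lambda^2\eps$ of $Fc(k)$. This gives condition (i).

Suppose not. By monotonicity, for every $k$ there is $g^{(k)}\in\cP_1$ such that $d_\omega(g^{(k)}c(j),Fc(j))\geq\lambda\eps$ for all $j\leq k$. Fix representatives $(c_n(j))$ of the points $c(j)$. Let $I_k$ be the set of $n\geq k$ such that $|g^{(k)}_n|\leq(1+1/k)s_n$ and
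\[ d\big(g^{(k)}_nc_n(j),f_nc_n(j)\big)\geq(\lambda\eps-1/k)s_n\qquad\text{for all }j\leq k,\ f\in F. \]
Then $I_k$ has full $\omega$-measure. Put $g_n=g_n^{(k(n))}$, where $k(n)$ is the largest $k$ with $n\in I_k$, and $g_n=1$ if there is none. Since $\lim^\omega k(n)=\infty$, the sequence $g=(g_n)$ lies in $\cP_1$ and satisfies $d'(gc(j),Fc(j))\geq\eps$ for all $j$. This contradicts the choice of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-building}]
Let $\xi$ be the fixed regular point, and choose a sector whose chamber at infinity contains $\xi$. Two sectors with the same chamber at infinity share a subsector \cite[Section 4.6]{KL}. Since $\xi$ is regular, every ray representing $\xi$ eventually lies in the chosen sector. So $\mathcal{R}_\xi$ admits a distance-preserving map to a Euclidean space, and Proposition \ref{prop-cat} applies.
\end{proof}

\begin{rmq}\label{rmq-LB}
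Here is how Theorem \ref{thm-LB} follows from Theorem \ref{thm-main}. Under its hypothesis, condition (ii) holds, so $G=NL$ as in (v), with a compacting element $t\in L$. The tree $\cC$ branches everywhere and is not locally compact. So $N$ is not compact, and $\Delta_G(t)\neq1$ by Section \ref{subsec-comp}.

The map $L\to G/N$ is a quasi-isometry, so $L$ is quasi-isometrically embedded in $G$. Its cone is therefore an unbounded, homogeneous, locally compact real tree, that is, a line. By \cite[Lemma 5.1]{LB}, $L$ has a cobounded cyclic subgroup. Hence $\Delta_G$ is proper on $L$, and $L=L_0\rtimes\mathbb{Z}$ or $L_0\rtimes\mathbb{R}$ with $L_0$ compact. With $H=NL_0$ we get $G=H\rtimes\mathbb{Z}$ or $H\rtimes\mathbb{R}$. The element of the second factor that lies in $L_0t$ compacts $H$, and so does the element $1$ after a suitable parametrization of that factor.
\end{rmq}

\end{document}
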